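# MIMO power allocation games: the uniqueness threshold under imperfect cancellation and the exact price of anarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmega, Lasaulce and Debbah proved that two-user power allocation games on a fading MIMO multiple access channel have a unique Nash equilibrium under perfect successive interference cancellation (SIC). This was later extended to K users. We prove uniqueness under imperfect cancellation, with any common residual fraction in [0,1), arbitrary fading, and arbitrary convex constraints. For unequal residual fractions in [α,β], uniqueness is guaranteed up to β−α ≈ 4α(1−α)/((2−α)K), and this threshold is asymptotically exact. For perfect SIC we determine the exact worst-case sum-rate loss for every K. In particular, the two-user price of anarchy is 1.2036…. We also find the optimal constant in the bound of Yu, Rhee, Boyd and Cioffi for one pass of iterative water-filling.

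## 1. The game

There are K ≥ 2 users and a receiver with n antennas. The noise covariance is I, and logarithms are natural. A random state determines:

- channel matrices $H_i$ with $\mathbb E\|H_i\|^2<\infty$;
- a signal $\sigma_i$ observed by user i, taking finitely many values, each with positive probability;
- a decoding order, in which position K is decoded first and position 1 last;
- residual fractions $\varepsilon_2,\dots,\varepsilon_K\in[0,1)$.

No independence is assumed. User i chooses a tuple $Q_i=(Q_i(\sigma))_\sigma$ of positive semidefinite matrices from a nonempty compact convex set $\mathcal Q_i$.

If user i is in position $k=k(i)$, its received covariance is $X_k=H_iQ_i(\sigma_i)H_i^*$. Cancelling position j leaves the interference $\varepsilon_jX_j$. This is the usual linear model of imperfect SIC (see, e.g., [7]), and perfect SIC is the case ε ≡ 0. Put

$$A_k=I+\sum_{j\le k}X_j+\sum_{j>k}\varepsilon_jX_j. \tag{1}$$

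The payoff of user i is its ergodic rate

$$u_i=\mathbb E\big[\log\det A_{k(i)}-\log\det(A_{k(i)}-X_{k(i)})\big].$$

The games of [1] are the case K = 2, ε ≡ 0, with Kronecker-correlated Rayleigh fading and a public order independent of the channel. The *temporal* game allows multiples of the identity under an average power constraint. The *spatial* game has a separate trace constraint for each order.

Each $u_i$ is continuous, and it is concave in $Q_i$ because the second logarithm does not depend on $Q_i$. An equilibrium therefore exists by Rosen's theorem [5]. Differentiating under the expectation, Q is an equilibrium if and only if

$$\mathbb E\operatorname{Tr}\big[A_{k(i)}^{-1}H_i\big(Q_i'(\sigma_i)-Q_i(\sigma_i)\big)H_i^*\big]\le0\quad\text{for all } i \text{ and all } Q_i'\in\mathcal Q_i. \tag{2}$$

Let $Y_k$ be the received covariances of any other profile Q′. Summing (2) over the users gives

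$$\mathbb E\sum_k\operatorname{Tr}A_k^{-1}(Y_k-X_k)\le0. \tag{3}$$

## 2. Previous results and new results

### Previous results

**Uniqueness.** The main theorems of [1] give uniqueness in the two-user temporal and spatial games. Belmega, Lasaulce, Debbah, Jungers and Dumont [2] extended this to K users and joint space-time allocation with perfect SIC, and separately treated single-user decoding. Their SIC proof uses the trace inequality of [3], whose two-term case was refined by Furuichi and Lin [4]. General criteria for interference games, such as those in [6], require channel-dependent weak-interference conditions.

**Efficiency.** For perfect SIC, let W be the equilibrium sum rate and let

$$C=\max_{Q}\ \mathbb E\log\det\Big(I+\sum_kX_k\Big)$$

be the centralized optimum over the same strategy sets. The papers [1,2] compare W with C in special and limiting cases and by simulation.

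With a fixed order and deterministic channels, the equilibrium is the output of one pass of iterative water-filling started from zero. Two bounds are known in this case.

- Yu, Rhee, Boyd and Cioffi [8] proved C−W ≤ (K−1)n, in our complex normalization.
- Eghbali and Fazel [9] proved C ≤ 2W, the same factor as in Vetta's bound for valid utility games [10].

For noiseless parallel channels with equal gains, Banerjee, Deo-Campo Vuong and Kleinberg [11] showed that nested instances are worst for water-filling. They obtained the ratio $(n!)^{-1/n}$ for the geometric mean of the loads.

Imperfect SIC and the price of anarchy are both posed as open problems in the conclusion of [1].

### New results

Let $\alpha=\min_{j\ge2}\varepsilon_j$ and $\beta=\max_{j\ge2}\varepsilon_j$, which may be random. Define

$$\tau(\alpha)=\frac{4\alpha(1-\alpha)}{2-\alpha}.$$

**Theorem 1 (uniqueness threshold).**

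(a) If $(K+4)(\beta-\alpha)\le\tau(\alpha)$ almost surely, then an equilibrium exists, and all equilibria have the same received covariances almost surely.

(b) If K ≥ 3, $0\le\alpha<\beta<1$ and $(K-2)(\beta-\alpha)>\tau(\alpha)$, then some K-user game with all $\varepsilon_j\in\{\alpha,\beta\}$ has two equilibria with different received covariances.

Part (a) covers every two-user game. For every K, it also covers every game with a common residual fraction below 1, with no weak-interference assumption.

The strategies themselves are unique whenever the received covariances determine them. This holds if $H_i$ has a density conditional on each value of $\sigma_i$, because the matrix polynomial $H\Delta H^*$ is nonzero almost everywhere when Δ ≠ 0. In particular it holds for the fading models of [1,2] when they are nondegenerate.

For the efficiency results, define

$$\varphi_K(t)=K(1-e^{-t/K})-(1-e^{-t}),\qquad \gamma_K=\max_{t>0}\frac{\varphi_K(t)}t,$$

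and let $t_K$ be a maximizer. Set $\Phi_K(w)=\gamma_Kw$ for $0\le w\le t_K$, and $\Phi_K(w)=\varphi_K(w)$ for $w\ge t_K$.

**Theorem 2 (exact efficiency frontier).** Under perfect SIC,

$$C\le W+n\log\big(1+\Phi_K(W/n)\big). \tag{4}$$

For every K, n and W > 0, some game attains equality. Consequently

$$\sup\frac CW=1+\gamma_K,\qquad \sup\frac{C-W}{n}=\log K,$$

where the suprema are over all K-user games. Here $1+\gamma_2=1.2036\ldots$, $\gamma_K<1$, and $\gamma_K\to1$.

**Theorem 3 (fixed order).** Define $G_1=0$ and $G_{K+1}=G_K+e^{-1-G_K}$. Under perfect SIC with a fixed order, and also in the K-user spatial game,

$$C-W\le nG_K .$$

No smaller constant works for all n, even for deterministic diagonal channels with trace constraints. We have $G_2=1/e$ and $G_K=\log K-1+o(1)$.

Thus $G_K$ is the optimal replacement for the constant K−1 of [8].

## 3. Proof of Theorem 1(a)

Fix $0\le\alpha\le\beta<1$, put δ = β−α, and assume $(K+4)\delta\le\tau(\alpha)$. Let $\varepsilon_2,\dots,\varepsilon_K\in[\alpha,\beta]$. We first study K scalar quadratic forms, and then reduce the matrix problem to them.

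For 1 ≤ m ≤ K, let $v_k^{(m)}=1$ if k ≤ m and $v_k^{(m)}=\alpha^2$ if k > m. For $x\in\mathbb R^K$ put

$$F_m(x)=\sum_kv_k^{(m)}x_k\Big(\sum_{j\le k}x_j+\sum_{j>k}\varepsilon_jx_j\Big).$$

**Lemma 4.** Every $F_m$ is nonnegative, and $F_K$ is positive definite.

*Proof.* If α = 0, then δ = 0 and $2F_m=\sum_{k\le m}x_k^2+(\sum_{k\le m}x_k)^2$, which proves the claim.

Suppose α > 0. Since $F_m(x)$ is affine in ε, we may assume that $\varepsilon_j=\beta$ for j in some set J and $\varepsilon_j=\alpha$ otherwise.

Put $z_k=(v_k^{(m)})^{1/2}x_k$. For k < j, the coefficient of $z_kz_j$ in $F_m$ is $\alpha+\varepsilon_j/\alpha$ if k ≤ m < j, and $1+\varepsilon_j$ otherwise. Hence

$$2F_m=(1-\alpha)\|z\|^2+(1+\alpha)\Big(\sum_kz_k\Big)^2+\delta S,\qquad S=2\sum_{k<j,\ j\in J}c_{kj}z_kz_j,$$

where each $c_{kj}$ is 1 or 1/α.

Let b be the sum of the positive entries of z, and r the absolute value of the sum of the negative entries. Replacing z by −z if necessary, assume b ≥ r. Let b′ and r′ be the corresponding sums over indices outside J.

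The opposite-sign pairs occurring in S satisfy $\sum|z_kz_j|\le br-b'r'$. Among the same-sign pairs, keep only those with both indices in J. Since $1\le c_{kj}\le1/\alpha$, this gives

$$S\ge-\frac{2br}{\alpha}+2b'r'+(b-b')^2+(r-r')^2-\|z\|^2 .$$

Moreover,

$$2b'r'+(b-b')^2+(r-r')^2=r^2+(b-b'-r')^2+2r'(b-r)\ge r^2 .$$

Writing κ = (2−α)/α > 1, we obtain

$$2F_m\ge(1-\beta)\|z\|^2+(b-r)^2-\delta\kappa\, br-\delta r(b-r).$$

Now use the three estimates

$$\|z\|^2\ge\frac{(b+r)^2}K,\qquad \delta r(b-r)\le(b-r)^2+\frac{\delta^2r^2}4,\qquad r^2\le br\le\frac{(b+r)^2}4.$$

They give

$$2F_m\ge\frac{(b+r)^2}{4K}\Big[4(1-\alpha)-\delta\Big(K\kappa+4+\frac{K\delta}4\Big)\Big].$$

If δ = 0, the bracket is positive. If δ > 0, the hypothesis says $4(1-\alpha)\ge(K+4)\kappa\delta$, so the bracket is at least $\delta(4\kappa-4-K\delta/4)$. This is positive, because $4\kappa-4=8(1-\alpha)/\alpha$ while $K\delta/4\le1-\alpha$. ∎

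**Proposition 5 (trace inequality).** Let $X_k,Y_k\succeq0$ for 1 ≤ k ≤ K. Define $A_k$ from X and $B_k$ from Y by (1). Then

$$T(X,Y):=\sum_k\operatorname{Tr}\big[(X_k-Y_k)(B_k^{-1}-A_k^{-1})\big]\ge0,$$

with equality only if X = Y.

The case ε ≡ 0 is the inequality of [3]. The forms $g_k$ below, and their monotonicity in k, also come from [3]. The new step is the decomposition (5), which reduces the inequality to Lemma 4.

*Proof.* On the real vector space of Hermitian matrices, define the inner products

$$g_k(U,V)=\operatorname{Re}\operatorname{Tr}(UA_k^{-1}VB_k^{-1}).$$

Put $\Delta_k=X_k-Y_k$ and

$$D_k=A_k-B_k=\sum_{j\le k}\Delta_j+\sum_{j>k}\varepsilon_j\Delta_j.$$

Since $B_k^{-1}-A_k^{-1}=A_k^{-1}D_kB_k^{-1}$, we have $T=\sum_kg_k(\Delta_k,D_k)$.

By (1),

$$A_k-A_{k-1}=(1-\varepsilon_k)X_k\succeq0\quad(k\ge2),\qquad A_1-\alpha A_K\succeq(1-\alpha)I\succ0,$$

and the same relations hold for B. For positive definite M and N, the quantity $\operatorname{Tr}(UMUN)$ is nondecreasing in each of M and N. If U ≠ 0, it increases strictly under a positive definite increment. Therefore $g_1\ge\dots\ge g_K$ as quadratic forms, and $g_K-\alpha^2g_1$ is positive definite.

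It follows that the forms

$$h_m=\frac{g_m-g_{m+1}}{1-\alpha^2}\quad(m<K),\qquad h_K=\frac{g_K-\alpha^2g_1}{1-\alpha^2}$$

are positive semidefinite, and that $h_K$ is positive definite. Telescoping gives

$$\sum_{m=1}^Kv_k^{(m)}h_m=\frac{\alpha^2(g_1-g_k)+(g_k-g_K)+(g_K-\alpha^2g_1)}{1-\alpha^2}=g_k. \tag{5}$$

Write $h_m(U,V)=\sum_l\ell_{ml}(U)\ell_{ml}(V)$ with real linear functionals $\ell_{ml}$. By (5),

$$T=\sum_m\sum_lF_m\big(\ell_{ml}(\Delta_1),\dots,\ell_{ml}(\Delta_K)\big).$$

Every term is nonnegative by Lemma 4. If T = 0, the terms with m = K force $\ell_{Kl}(\Delta_k)=0$ for all k and l. As $h_K$ is positive definite, every $\Delta_k$ is zero. ∎

We finish with Rosen's argument [5]. Let X and Y be the received covariances of two equilibria. Adding (3) to the same inequality with X and Y exchanged gives $\mathbb E\,T(X,Y)\le0$. Proposition 5 applies in almost every state, so X = Y almost surely. This proves Theorem 1(a). ∎

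## 4. Proof of Theorem 1(b)

**Step 1: the trace inequality fails for scalars.** Let δ = β−α and $m=\lfloor(K-1)/2\rfloor$. Then 2m ≥ K−2, so $2m\delta>\tau(\alpha)$. Set $\varepsilon_j=\beta$ for j > K−m and $\varepsilon_j=\alpha$ otherwise.

For L > 0, let $\rho=(1+\alpha L)/(1+L)$. Define $d\in\mathbb R^K$ by

$$d_k=-\rho/m\ \ (k\le m),\qquad d_k=1/m\ \ (k>K-m),\qquad d_k=0\ \ \text{otherwise}.$$

Let $d^+$ and $d^-$ be its positive and negative parts. For t > 0, consider the nonnegative vectors

$$x=Le_{m+1}+td^+,\qquad y=Le_{m+1}+td^-.$$

As t → 0, both $A_k$ and $B_k$ tend to 1+αL for k ≤ m, and to 1+L for k > m.

Put $p(u)=\frac{1+u}2+\frac{1-u}{2m}$. The sum of $d_k\big(\sum_{j\le k}d_j+\sum_{j>k}\varepsilon_jd_j\big)$ over k ≤ m is $\rho^2p(\alpha)-\rho\beta$. Over k > K−m it is $p(\beta)-\rho$. Hence

$$\lim_{t\to0}\frac{(1+L)^2}{t^2}\,T(x,y)=p(\alpha)+p(\beta)-\frac\beta\rho-\rho .$$

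Let L → ∞, so that ρ → α. If α = 0, the right side tends to −∞. If α > 0, its limit is at most

$$\frac{1-\alpha}m-\frac{\delta(2-\alpha)}{2\alpha},$$

which is negative because $2m\delta>\tau(\alpha)$. We can therefore fix L and t with T(x,y) < 0.

**Step 2: construction of the game.** Take one receive antenna and two transmit antennas per user. The users receive no signals and have the constraint $\operatorname{Tr}Q_i\le1$.

Choose a uniform decoding order, a fair coin and a fair sign ξ, independently. On heads, the user in position k has channel $(\sqrt{x_k},\ \xi\sqrt{y_k})$. On tails, it has channel $(\sqrt{y_k},\ \xi\sqrt{x_k})$.

Suppose that every user plays diag(1,0). The gradient of each user's payoff in its own covariance is $\operatorname{diag}(\mu_1,\mu_2)$, where

$$\mu_1=\frac1{2K}\sum_k\Big(\frac{x_k}{A_k}+\frac{y_k}{B_k}\Big),\qquad \mu_2=\frac1{2K}\sum_k\Big(\frac{y_k}{A_k}+\frac{x_k}{B_k}\Big),$$

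and $A_k,B_k$ are the scalars of Step 1. Since $\mu_2-\mu_1=T(x,y)/(2K)<0$ and $\mu_2\ge0$, condition (2) holds.

By symmetry, it is also an equilibrium for every user to play diag(0,1). The received powers in the two equilibria differ because x ≠ y. ∎

In this game the order is hidden from the users. A public order works as well, with different convex constraints. Take $H_i=I_2$ and a uniform public order. Let $\mathcal Q_i$ be the segment between the policies $\operatorname{diag}(x_{k(i)},y_{k(i)})$ and $\operatorname{diag}(y_{k(i)},x_{k(i)})$. When all users play the same endpoint, each user's derivative toward the other endpoint is T(x,y)/K < 0.

## 5. Proof of Theorem 2

Now ε ≡ 0. Put $A_0=I$, so that $X_k=A_k-A_{k-1}$ and $W=\mathbb E\log\det A_K$.

**The function $\Phi_K$.** We have $\varphi_K(0)=0$ and $\varphi_K'(t)=e^{-t/K}-e^{-t}$, so $\varphi_K$ increases to K−1. The ratio $\varphi_K(t)/t$ tends to 0 at both 0 and ∞, so $t_K$ exists.

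The nonnegative function $\gamma_Kt-\varphi_K(t)$ vanishes at $t_K$. Thus $\varphi_K'(t_K)=\gamma_K$ and $\varphi_K''(t_K)\le0$. The second derivative $e^{-t}-e^{-t/K}/K$ changes sign only once, from positive to negative. Hence $\Phi_K$ is concave, and

$$\varphi_K(w)\le\Phi_K(w)\le\min(\gamma_Kw,\ K-1). \tag{6}$$

**Lemma 6.** $\ \sum_{k=1}^K\operatorname{Tr}A_k^{-1}A_{k-1}\ge K\operatorname{Tr}A_K^{-1/K}$.

*Proof.* Let $s_l$ denote singular values in decreasing order. Horn's log-majorization theorem for products [12] implies

$$\sum_ls_l(M_K\cdots M_1)^q\le\sum_l\prod_ks_l(M_k)^q\qquad(q>0).$$

Take $M_k=A_k^{-1/2}A_{k-1}^{1/2}$ and q = 2/K. The product is $A_K^{-1/2}$, so the left side is $\operatorname{Tr}A_K^{-1/K}$. By the AM–GM inequality, the right side is at most

$$\frac1K\sum_k\sum_ls_l(M_k)^2=\frac1K\sum_k\operatorname{Tr}A_k^{-1}A_{k-1}.\qquad∎$$

**Upper bound.** Let Y come from an optimal profile, and put $B=I+\sum_kY_k$. As in the duality arguments of [8,9], we use $A_K^{-1}\preceq A_k^{-1}$. Together with (3) and Lemma 6, this gives

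$$\begin{aligned}\mathbb E\operatorname{Tr}A_K^{-1}B&\le\mathbb E\Big[\operatorname{Tr}A_K^{-1}+\sum_k\operatorname{Tr}A_k^{-1}X_k\Big]\\&\le\mathbb E\operatorname{Tr}\big[A_K^{-1}+K(I-A_K^{-1/K})\big]\\&=n+\mathbb E\operatorname{Tr}\varphi_K(\log A_K)\\&\le n\big(1+\Phi_K(W/n)\big).\end{aligned}$$

The last step uses (6) and Jensen's inequality, applied to a uniformly chosen eigenvalue of the random matrix $\log A_K\succeq0$.

The eigenvalues of $A_K^{-1}B$ are positive, so Jensen's inequality also gives

$$C-W=\mathbb E\log\det(A_K^{-1}B)\le n\log\Big(\frac1n\mathbb E\operatorname{Tr}A_K^{-1}B\Big).$$

This proves (4).

**Equality.** First let n = 1, and fix w > 0. Put

$$t=\max(w,t_K),\qquad f=w/t,\qquad a=e^t,\qquad b=1+f\varphi_K(t)=1+\Phi_K(w).$$

Use the following K+1 states, all observed by every user.

- Each of the K cyclic shifts of a fixed order occurs with probability f/K. In these states, the user in position k has power gain $a^{k/K}$.
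- With probability 1−f, all gains equal 1 and the order is arbitrary. Omit this state if f = 1.

Every user has average power budget $P=f(1-a^{-1/K})$.

Let every user transmit power $1-a^{-1/K}$ in the cyclic states and nothing in the last state. Then $A_k=a^{k/K}$ in the cyclic states, and $A_k=1$ in the last state. Every user has marginal rate 1 per unit power in every state and exhausts its budget. So (2) holds, and W = ft = w.

Now consider a second profile. In each cyclic state, only position K transmits, with power b−1/a. In the last state, every user transmits power (b−1)/K. All users have the same average power, and the total is

$$f(b-1/a)+(1-f)(b-1)=f\varphi_K(t)+f(1-e^{-t})=KP.$$

This profile is therefore feasible. Its sum rate is

$$f\log(ab)+(1-f)\log b=w+\log b,$$

so equality holds in (4). For general n, multiply all channels and covariances by $I_n$, and all budgets by n.

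**The constants.** Inequalities (4) and (6) give $C\le(1+\gamma_K)W$ and $C-W\le n\log K$. The equality examples approach these constants as w → 0 and w → ∞, respectively.

Since $\varphi_K(t)<t$, we have $\gamma_K<1$. Since $\varphi_K(t)\to t-1+e^{-t}$ for every t, we have $\gamma_K\to1$. Finally,

$$\gamma_2=\max_{t>0}\frac{(1-e^{-t/2})^2}t=0.2036\ldots\qquad∎$$

## 6. Proof of Theorem 3

Set $\lambda_K=1$ and $\lambda_{k-1}=\lambda_ke^{-\lambda_k}$. Then $\lambda_k=\exp(-\sum_{j>k}\lambda_j)$, and comparison with the recursion for G gives

$$\sum_k\lambda_k=1+G_K.$$

**Lemma 7.** Let $I=A_0\preceq A_1\preceq\dots\preceq A_K$, $X_k=A_k-A_{k-1}$ and $Y_k\succeq0$. Then

$$\log\det\Big(I+\sum_kY_k\Big)\le\log\det A_K+nG_K+\sum_k\lambda_k\operatorname{Tr}A_k^{-1}(Y_k-X_k).$$

*Proof.* We construct matrices $Z_1\succeq\dots\succeq Z_K=A_K$ with $Z_k\succeq A_k/\lambda_k$. Given $Z_k$ with k ≥ 2, put

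$$M=\lambda_{k-1}^{-1}Z_k^{-1/2}A_{k-1}Z_k^{-1/2},\qquad Z_{k-1}=Z_k^{1/2}\max(M,I)\,Z_k^{1/2},$$

where max(M,I) replaces each eigenvalue μ of M by max(μ,1). Then $Z_{k-1}$ dominates both $Z_k$ and $A_{k-1}/\lambda_{k-1}$, as required.

Since $A_{k-1}\preceq A_k\preceq\lambda_kZ_k$, the eigenvalues of M satisfy

$$0<\mu\le\lambda_k/\lambda_{k-1}=e^{\lambda_k}\le e.$$

The function (log μ)/μ increases on (0,e], so

$$\log\max(\mu,1)\le\lambda_ke^{-\lambda_k}\mu=\lambda_{k-1}\mu.$$

Summing over the eigenvalues gives

$$\log\det Z_{k-1}-\log\det Z_k\le\operatorname{Tr}Z_k^{-1}A_{k-1}\le\lambda_k\operatorname{Tr}A_k^{-1}A_{k-1}. \tag{7}$$

Also $Z_1^{-1}\preceq\lambda_kA_k^{-1}$ for every k. With $B=I+\sum_kY_k$, concavity of log det and (7) now yield

$$\begin{aligned}\log\det B&\le\log\det Z_1+\operatorname{Tr}Z_1^{-1}B-n\\&\le\log\det A_K+\sum_{k=1}^K\lambda_k\operatorname{Tr}A_k^{-1}(A_{k-1}+Y_k)-n .\end{aligned}$$

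Here the term $\lambda_1\operatorname{Tr}A_1^{-1}A_0$ bounds $\operatorname{Tr}Z_1^{-1}$. Substituting $A_{k-1}=A_k-X_k$ finishes the proof. ∎

**Upper bound.** With a fixed order, each position belongs to one user. Thus (2) gives $\mathbb E\operatorname{Tr}A_k^{-1}(Y_k-X_k)\le0$ separately for each k. Taking expectations in Lemma 7 proves $C-W\le nG_K$.

The spatial game splits into one fixed-order game for each order, and W and C are the corresponding averages. The same bound follows.

**Sharpness.** We use nested supports, as in online matching and in [11]. Divide the antennas into K nonempty blocks of sizes $np_1,\dots,np_K$, and put $q_k=\sum_{j\ge k}p_j$. Let user k be in position k. Let $H_k$ be the projection onto blocks k,…,K, and give user k the power budget $nq_kL^k$.

The profile $Q_k=L^kH_k$ exhausts every budget, and $A_k$ is a multiple of the identity on the range of $H_k$. By (2), it is an equilibrium. Compare it with the profile in which user k spreads all its power evenly over block k:

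$$\frac{C-W}n\ge\sum_kp_k\log\frac{1+L^kq_k/p_k}{1+L+\dots+L^k}\ \longrightarrow\ \sum_kp_k\log\frac{q_k}{p_k}\qquad(L\to\infty).$$

Let $V_K$ be the maximum of the last expression over probability vectors, with zero terms where $p_k=0$. Then $V_1=0$, and separating the first block gives

$$V_{K+1}=\max_{0\le p\le1}\big[-p\log p+(1-p)V_K\big]=V_K+e^{-1-V_K}.$$

Hence $V_K=G_K$. Positive rational vectors approach this maximum, which proves sharpness.

Finally, $c_K=e^{1+G_K}$ satisfies $c_{K+1}=c_Ke^{1/c_K}\ge c_K+1$. Thus $c_K\to\infty$ and $c_{K+1}-c_K\to1$. It follows that $c_K/K\to1$, that is, $G_K=\log K-1+o(1)$. ∎

## 7. Scope of the sharpness statements

The uniqueness theorem and the bound (4) apply to both games of [1], and Theorem 3 applies to its spatial game. Sharpness is proved over the general class of Section 1. For Rayleigh fading alone, or for the temporal game alone, the optimal constants may be better.

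Theorem 1 does not decide the window $\tau(\alpha)/(K+4)<\beta-\alpha\le\tau(\alpha)/(K-2)$ for K ≥ 3. The relative width of this window is O(1/K).
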